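\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of H\"older regularity for irregular kernels]{A short proof of H\"older regularity for parabolic integro-differential equations with very irregular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the H\"older estimate of Schwab and Silvestre for nonlocal parabolic equations in non-divergence form. The kernels may be non-symmetric, may vanish on large sets and may have a singular part, and the constants stay bounded as the order tends to two. The proof rests on one inequality for the inf-convolution of the logarithm of a supersolution. It needs no barrier construction, no comparison principle and no crawling ink spots theorem.
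\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of bounded solutions to
\begin{equation}\label{e:main}
u_t+b(x,t)\cdot\nabla u-\int_{\R^d}\delta_hu(x,t)\,K_{x,t}(\dd h)=f(x,t).
\end{equation}
The integral term has order $\al\in(0,2)$, and $\delta_hu$ is the increment $u(x+h,t)-u(x,t)$, corrected by a gradient term when $\al\ge1$. No continuity in $(x,t)$ is required of the coefficients. The model kernel is $(2-\al)|h|^{-d-\al}\dd h$, and the classical hypothesis is that $K_{x,t}$ is pointwise comparable to it.

Schwab and Silvestre \cite{SS} showed that much less suffices for an estimate of Krylov--Safonov type \cite{KS}. The upper bound is needed only on average over each annulus, and the lower bound only on a fixed proportion of each annulus. Their hypotheses (A1)--(A4) are recalled in Section \ref{s:kernels}. We give a new proof of their main theorem.

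\begin{thm}[Schwab--Silvestre]\label{t:intro}
Let $0<\al_0\le\al<2$, and let $u$ be a bounded function on $\R^d\times[-1,0]$ which solves \eqref{e:main} in $Q_1$. Suppose that every $K_{x,t}$ satisfies (A1)--(A4), that $b$ and $f$ are bounded, and that $b\equiv0$ if $\al<1$. Then
\[
[u]_{C^\gamma(Q_{1/2})}\le C\big(\|u\|_{L^\infty(\R^d\times[-1,0])}+\|f\|_{L^\infty(Q_1)}\big),
\]
where $\gamma>0$ and $C$ depend only on $d$, $\al_0$, $\|b\|_{L^\infty}$ and the constants $\lambda,\Lambda,\mu$ in (A1)--(A4).
\end{thm}

As in \cite{SS}, the result holds for viscosity solutions of a pair of extremal inequalities. That version is Theorem \ref{t:holder} below, and it contains both Theorems 7.1 and 7.2 of \cite{SS}.

The proof in \cite{SS} starts with a growth lemma, obtained from the inf-convolution of $u$, a first barrier, an estimate on two rings and a Vitali covering. A second, much more elaborate barrier then spreads positivity. The crawling ink spots theorem for stacked cylinders, together with a bound on the measure that leaks out of the domain, gives the weak Harnack inequality. Three changes remove most of this work.

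\begin{enumerate}
\item We take the inf-convolution of $\log(1+u)$ instead of $u$. Equivalently, we touch $1+u$ from below with Gaussians. The equation then yields an extra coercive term, which keeps most contact points close to the center of the Gaussian. The single inequality \eqref{e:contact} thus does the work of both barriers and of the ring estimate.
\item We average over the radii of the rings, instead of selecting one radius for each contact point. At a fixed radius, the measure estimate is a count of separated points.
\item Because of (1), the growth lemma locates its set of positive measure in a prescribed small cylinder. We can therefore apply it to cylinders lying entirely inside $\{u>N\}$. One Vitali selection and a sum over the levels $N$ finish the measure theory, and leakage causes no difficulty.
\end{enumerate}
The only outside result we use, apart from basic integration theory, is Lebesgue's theorem on the differentiation of monotone functions.

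\subsection{Comparison with previous results}

H\"older estimates for nonlocal equations with rough kernels go back to \cite{BL,S06}. Estimates uniform as $\al\to2$ were proved in \cite{CS} for elliptic equations and in \cite{CD14,CD16} for parabolic ones. Kernels that vanish in some directions appear in \cite{KRS}. To our knowledge, the proof in \cite{SS} has been the only one that covers Theorem \ref{t:intro} in full.

Short proofs are known in other settings. The argument of \cite{S14}, recently extended in \cite{KSS}, needs a pointwise lower bound on the kernel and degenerates as $\al\to2$. The approach of De Silva and Savin \cite{DS} is uniform as $\al\to2$, and is carried out for elliptic equations with symmetric kernels and pointwise bounds. For second order equations, Mooney \cite{Mo} and Sen \cite{Sen} dispense with coverings altogether. They apply the area formula on contact sets, which can have measure zero when $\al<2$.

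Several of our ingredients come from earlier work. Sliding paraboloids are due to Cabr\'e \cite{Ca} and Savin \cite{Sa}, and the use of rings around a contact point to Caffarelli and Silvestre \cite{CS}. From \cite[Section 4]{SS} we keep the inf-convolution in space alone, the integration of its time derivative, and the use of the affine difference of two paraboloids to separate contact points. Counting separated contact points at a fixed scale appears in \cite{DS}. Gaussians are the classical Hopf barriers, and the gain from taking a logarithm is familiar from Moser's work \cite{M}. The covering in Section \ref{s:decay} is a variant of those in \cite{Sa,W,AJ}, the sum over levels is De Giorgi's device, and the iteration in Section \ref{s:holder} is the standard one from \cite{S06,CS,SS}. What we believe to be new is the use of \eqref{e:contact} to localize and to estimate in measure at the same time, and the averaging over radii.

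\subsection{Notation}

\begin{itemize}
\item $Q_r=B_r\times(-r^\al,0]$ and $Q_r(x,t)=(x,t)+Q_r$.
\item $P_r=B_r\times(r^\al,(2r)^\al]$ and $P_r(x,t)=(x,t)+P_r$. Thus $P_{2r}$ begins at the time when $P_r$ ends, and $P_r(z)$ shrinks to $z$ as $r\to0$.
\item A number is \emph{dyadic} if it is an integer power of $2$.
\item $C_0$ is a bound for the drift. We always assume $\al\in[\al_0,2)$, and $C_0=0$ if $\al<1$.
\item A constant is \emph{universal} if it depends only on $d,\al_0,\lambda,\Lambda,\mu,C_0$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.
\item $\kappa=\al_0/3$, so that $2^\al-1\ge\al\log2\ge2\kappa$.
\item $\delta_hv(x)=v(x+h)-v(x)-\chi(h)\,h\cdot\nabla v(x)$, where $\chi=0$ if $\al<1$, $\chi=\one_{B_1}$ if $\al=1$, and $\chi=1$ if $\al>1$.
\end{itemize}

\section{Kernels and extremal operators}\label{s:kernels}

\subsection{Assumptions}

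Fix $\lambda,\Lambda,\mu>0$. Call a measurable set $A\subset B_{2r}\setminus B_r$ \emph{$r$-admissible} if $A=-A$ and $|A|\ge\mu|B_{2r}\setminus B_r|$. Let $\mathcal K$ be the class of kernels $K$ such that, for every $r>0$:
\begin{enumerate}
\item[(A1)] $K$ is a nonnegative Borel measure on $\R^d\setminus\{0\}$;
\item[(A2)] $K(B_{2r}\setminus B_r)\le(2-\al)\Lambda r^{-\al}$;
\item[(A3)] $K(\dd h)\ge(2-\al)\lambda r^{-d-\al}\,\dd h$ on some $r$-admissible set;
\item[(A4)] $\big|\int_{B_{2r}\setminus B_r}h\,K(\dd h)\big|\le\Lambda|1-\al|\,r^{1-\al}$.
\end{enumerate}
For a bounded Borel function $v$ which is smooth near $x$, set
\[
L_Kv(x)=\int_{\R^d}\delta_hv(x)\,K(\dd h),\qquad M^-v=\inf_{K\in\mathcal K}L_Kv,\qquad M^+v=\sup_{K\in\mathcal K}L_Kv.
\]

\subsection{Elementary consequences}

Uniformity as $\al\to2$ comes from the fact that, for all $\rho>0$,
\begin{equation}\label{e:sum}
\tfrac23\,\rho^{2-\al}\le(2-\al)\sum_{j\ge1}(2^{-j}\rho)^{2-\al}=\frac{2-\al}{2^{2-\al}-1}\,\rho^{2-\al}\le\tfrac32\,\rho^{2-\al}.
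\end{equation}
Summing (A2) over dyadic annuli gives
\begin{equation}\label{e:upper}
\int_{B_1}|h|^2K(\dd h)\le C,\qquad K(\R^d\setminus B_\rho)\le C\rho^{-\al}.
\end{equation}
For every $\al$ we can write
\begin{equation}\label{e:drift}
L_Kv(x)=b_K\cdot\nabla v(x)+\int_{\R^d}\big(v(x+h)-v(x)-\one_{B_1}(h)\,h\cdot\nabla v(x)\big)K(\dd h),\qquad |b_K|\le2\Lambda.
\end{equation}
Indeed, $b_K$ equals $\int_{B_1}h\,K(\dd h)$, $0$ or $-\int_{\R^d\setminus B_1}h\,K(\dd h)$ according as $\al<1$, $\al=1$ or $\al>1$. In the first and last cases, summing (A4) bounds it by $\Lambda s/(1-2^{-s})\le2\Lambda$, where $s=|1-\al|$.

Next, there is $\sigma=\sigma(d,\mu)>0$ such that for every $r$-admissible set $A$ and every $p\in\R^d$,
\begin{equation}\label{e:quarter}
\big|\{h\in A:\ p\cdot h\ge\sigma r|p|\}\big|\ge\tfrac14|A|.
\end{equation}
To see this, choose $\sigma$ so small that the slab $\{h\in B_{2r}:|p\cdot h|<\sigma r|p|\}$ has measure at most $|A|/2$, and use $A=-A$. Combining \eqref{e:quarter} with (A3) and \eqref{e:sum}, we obtain
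\begin{equation}\label{e:lower}
\int_{B_\rho}(p\cdot h)_+^2\,K(\dd h)\ge c\,\rho^{2-\al}|p|^2.
\end{equation}

\section{Viscosity solutions}\label{s:viscosity}

For a constant $F\ge0$ we consider the inequalities
\begin{align}
u_t+C_0|\nabla u|-M^-u&\ge-F,\label{e:super}\\
u_t-C_0|\nabla u|-M^+u&\le F.\label{e:sub}
\end{align}

\begin{defn}\label{d:visc}
Let $u:\R^d\times I\to\R$ be bounded and Borel, and continuous in $\Omega\times I$. We say that \eqref{e:super} holds in $\Omega\times I$ if the following is true. Whenever $\varphi$ is smooth, $\varphi(x,t)=u(x,t)$, and $\varphi\le u$ in a cylinder $B_\eps(x)\times(t-\eps,t]\subset\Omega\times I$, we have
\[
\varphi_t(x,t)+C_0|\nabla\varphi(x,t)|-M^-V(x)\ge-F,
\]
where $V=\varphi(\cdot,t)$ in $B_\eps(x)$ and $V=u(\cdot,t)$ elsewhere. We say that \eqref{e:sub} holds if $-u$ satisfies \eqref{e:super}. A \emph{supersolution} is a function satisfying \eqref{e:super} with $F=0$.
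\end{defn}

A classical or viscosity solution of \eqref{e:main} with $|b|\le C_0$ and $|f|\le F$ satisfies both inequalities, because $M^-\le L_{K_{x,t}}\le M^+$.

If $r\le1$ is dyadic and $u$ satisfies \eqref{e:super} or \eqref{e:sub}, then $u(x_0+rx,t_0+r^\al t)$ satisfies the same inequality in the rescaled domain, with $r^\al F$ in place of $F$. Indeed, $K\mapsto r^\al K(r\,\cdot)$ is a bijection of $\mathcal K$, and the drift bound becomes $r^{\al-1}C_0\le C_0$. When $\al=1$, the cutoff $\one_{B_1}$ turns into $\one_{B_{1/r}}$. This has no effect, since by (A4) the first moment of $K$ vanishes on each dyadic annulus. Scaling is the only reason for requiring $C_0=0$ when $\al<1$.

\section{From one point to a set of positive measure}\label{s:growth}

The core of the paper is the following growth lemma. Note that the point $(x_0,t_0)$ need not lie above the cylinder $P_1$.

\begin{lemma}\label{l:growth}
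There are universal constants $R,M>1$ and $\delta>0$ with the following property. Let $(x_0,t_0)\in P_2$, and let $u\ge0$ on $\R^d\times(0,t_0]$ be a supersolution in $B_R\times(0,t_0]$ with $u(x_0,t_0)\le1$. Then
\[
|\{u\le M\}\cap P_1|\ge\delta.
\]
\end{lemma}

We begin with a computation on Gaussians. It is essential that $C_1$ does not depend on $H$.

\begin{lemma}\label{l:gauss}
There is a universal constant $C_1$ such that for every $H>0$ there is $a\ge1$, depending only on $H$ and universal constants, for which $\varphi(x)=e^{-a|x|^2}$ satisfies
\[
M^-\varphi-C_0|\nabla\varphi|\ge a\big(H|x|^2-C_1\big)\varphi\qquad\text{in }\R^d.
\]
\end{lemma}

\begin{proof}
Fix $x$ and $K\in\mathcal K$. Put $p=-2ax$ and $\zeta=\zeta(h)=p\cdot h-a|h|^2$, so that $\nabla\varphi(x)=\varphi(x)p$ and $\varphi(x+h)=\varphi(x)e^\zeta$. By \eqref{e:drift} and \eqref{e:upper},
\[
\frac{L_K\varphi-C_0|\nabla\varphi|}{\varphi}(x)\ge\int_{B_1}(e^\zeta-1-\zeta)\,K(\dd h)-C|p|-Ca.
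\]
The integrand is nonnegative. For $|h|<a^{-1/2}$ we also have
\[
(p\cdot h)_+^2\le2\zeta_+^2+2a^2|h|^4\le4(e^\zeta-1-\zeta)+2a|h|^2.
\]
So, by \eqref{e:lower} with $\rho=a^{-1/2}$ and \eqref{e:upper}, the integral is at least $c\,a^{1+\al/2}|x|^2-Ca$. Since $|p|\le a(1+|x|^2)$, we arrive at
\[
\frac{L_K\varphi-C_0|\nabla\varphi|}{\varphi}(x)\ge a\Big((c\,a^{\al_0/2}-C)|x|^2-C_1\Big),
\]
with $c,C,C_1$ independent of $a$. Now take $a$ large.
\end{proof}

We fix the universal constants
\[
C_2=6+16(C_1+1),\qquad R=2+\sqrt{C_2},\qquad C_3=C_2/\kappa,\qquad H=16\,C_3,
\]
and then take $a$ from Lemma \ref{l:gauss}. For the rest of this section, $u$ is as in Lemma \ref{l:growth}. For $y\in B_{1/4}$ and $0<t\le t_0$, define
\[
w=\frac1a\log(1+u)\ge0,\qquad q(y,t)=\min_{|x|\le R-1}\big(w(x,t)+|x-y|^2\big).
\]
The function $q$ is continuous and nonnegative, and $q(y,t_0)\le\log2+(9/4)^2<6$. We call a minimizer $x$ a \emph{contact point} for $(y,t)$.

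Suppose that $q(y,t)\le C_2$. Since $|z-y|^2>C_2$ for $|z|\ge R-1$, every contact point $x$ lies in the open ball $B_{R-1}$, and the gap
\[
g_y(z)=w(z,t)+|z-y|^2-q(y,t)
\]
is nonnegative on all of $\R^d$ and vanishes at $x$. We measure its size at distance $r$ from $x$ by
\[
e_r(x,y,t)=\inf\Big\{\frac1{r^2|A|}\int_Ag_y(x+h)\,\dd h\ :\ A\text{ is $r$-admissible}\Big\}.
\]
The radius $r$ will range over $\mathcal R=\{2^{-3},2^{-4},\dots\}$. Let $(\pi_r)_{r\in\mathcal R}$ be the probability weights proportional to $r^{2-\al}$. By \eqref{e:sum}, $\pi_r\le24(2-\al)r^{2-\al}$.

The next lemma is the only step in the proof of Lemma \ref{l:growth} that uses the equation.

\begin{lemma}\label{l:contact}
Let $q(y,t)\le C_2$ and let $x$ be a contact point for $(y,t)$. Suppose that for some $\beta\in\R$ we have $q(y,s)\ge q(y,t)-\beta(t-s)$ for all $s<t$ close to $t$. Then, with a universal $c_1>0$,
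\begin{equation}\label{e:contact}
H|x-y|^2+c_1\sum_{r\in\mathcal R}\pi_r\,e_r(x,y,t)\le\beta+C_1.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\Phi(z,s)=\exp\Big(a\big[q(y,t)-\beta(t-s)-|z-y|^2\big]\Big).
\]
For all small $\eps$, this function lies below the supersolution $1+u$ in $B_\eps(x)\times(t-\eps,t]$, with equality at $(x,t)$. At time $t$ we have, in all of $\R^d$,
\[
1+u-\Phi=\Phi\,(e^{ag_y}-1)\ge a\,\Phi\,g_y\ge0.
\]
Definition \ref{d:visc} therefore gives, at the point $(x,t)$,
\[
a\beta\,\Phi\ge M^-\Phi-C_0|\nabla\Phi|+a\inf_{K\in\mathcal K}\int_{|h|\ge\eps}\Phi(x+h,t)\,g_y(x+h)\,K(\dd h).
\]
For $|h|<1/4$ we have $|x+h-y|\le R$, and hence $\Phi(x+h,t)\ge e^{-aR^2}\Phi(x,t)$. Dividing by $a\Phi(x,t)$ and using Lemma \ref{l:gauss}, we get
\[
\beta+C_1\ge H|x-y|^2+e^{-aR^2}\inf_{K\in\mathcal K}\int_{\eps\le|h|<1/4}g_y(x+h)\,K(\dd h).
\]
By (A3), for every $K\in\mathcal K$ the annulus $B_{2r}\setminus B_r$, with $r\in\mathcal R$ and $r\ge\eps$, contributes at least $c(2-\al)r^{2-\al}e_r\ge c\,\pi_re_r$ to the last integral. Sum over these $r$ and let $\eps\to0$.
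\end{proof}

Now set
\[
C_4=2C_3/c_1,\qquad M=e^{a(C_2+C_4)},\qquad E_t=\{z\in B_1:u(z,t)\le M\}.
\]
The following count takes the place of the area formula.

\begin{lemma}\label{l:count}
Fix $t\in(0,t_0]$ and $r\in\mathcal R$. Let $Y$ be the set of $y\in B_{1/4}$ such that $q(y,t)\le C_2$ and some contact point $x(y)$ for $(y,t)$ satisfies $|x(y)-y|\le1/4$ and $e_r(x(y),y,t)<C_4$. Then $Y$ is contained in a finite union of balls $U_r$ with $|U_r|\le C|E_t|$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $x=x(y)$. There is an $r$-admissible set $A$ on which $h\mapsto g_y(x+h)$ has mean less than $C_4r^2$. We draw two conclusions.

First, on at least half of $A$ we have $g_y(x+h)\le2C_4r^2\le C_4$, and so $w(x+h,t)\le C_2+C_4$. Since $B_{2r}(x)\subset B_1$, this shows that
\begin{equation}\label{e:dense}
|E_t\cap B_{2r}(x(y))|\ge c\,r^d.
\end{equation}

Second, for every $y'\in Y$,
\begin{equation}\label{e:separate}
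|x(y')-x(y)|\le\sigma r/2\quad\Longrightarrow\quad|y'-y|\le4C_4r/\sigma.
\end{equation}
Indeed, $g_y-g_{y'}$ is affine with gradient $2(y'-y)$, and it is nonnegative at $x(y')$. Since $g_{y'}\ge0$,
\[
g_y(x+h)\ge2(y'-y)\cdot\big(x+h-x(y')\big).
\]
By \eqref{e:quarter}, the right side is at least $\sigma r|y'-y|$ on a quarter of $A$. As $g_y\ge0$, taking the mean over $A$ gives \eqref{e:separate}.

Choose a maximal family $y_1,\dots,y_n\in Y$ whose contact points $x(y_i)$ are at mutual distances greater than $\sigma r/2$. By maximality and \eqref{e:separate}, the closed balls of radius $4C_4r/\sigma$ centered at the $y_i$ cover $Y$. Their union $U_r$ has measure at most $Cnr^d$. No point belongs to more than $C$ of the balls $B_{2r}(x(y_i))$, so \eqref{e:dense} gives $nr^d\le C|E_t|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:growth}]
Fix $y\in B_{1/4}$ and let $\psi(t)=q(y,t)+(C_1+1)t$. Then $\psi\ge0$, and $\psi(t_0)\le C_2$ because $t_0<16$.

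We claim that $\psi$ is nondecreasing on $(0,t_0]$. Otherwise there is $s$ such that the minimum of $\psi$ over $[s,t_0]$ is attained at some $t>s$. Then $q(y,t)\le\psi(t_0)\le C_2$, and Lemma \ref{l:contact} applies with $\beta=-C_1-1$. This is impossible, because the left side of \eqref{e:contact} is nonnegative.

Consequently $q\le C_2$ everywhere, and Lebesgue's theorem gives $\int_1^{2^\al}\psi'\,\dd t\le C_2$, with $\psi'\ge0$. The interval $(1,2^\al)$ has length at least $2\kappa$, so $\psi'<C_3$ on a subset of it of measure at least $\kappa$. This holds for each $y$. Hence the Borel set
\[
G=\Big\{(y,t)\in B_{1/4}\times(1,2^\al):\ \limsup_{s\uparrow t}\frac{q(y,t)-q(y,s)}{t-s}<C_3-C_1\Big\}
\]
has measure at least $\kappa|B_{1/4}|$.

Fix $t\in(1,2^\al)$, and let $y$ belong to the slice $G_t=\{y:(y,t)\in G\}$. Lemma \ref{l:contact} with $\beta=C_3-C_1$ shows that a contact point $x$ for $(y,t)$ satisfies
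\[
|x-y|^2\le\frac{C_3}{H}=\frac1{16},\qquad\sum_{r\in\mathcal R}\pi_r\,e_r(x,y,t)\le\frac{C_4}2.
\]
Thus the radii with $e_r<C_4$ have total weight at least $1/2$. For each of them, $y$ lies in the set $U_r$ of Lemma \ref{l:count}. In other words, $\one_{G_t}\le2\sum_r\pi_r\one_{U_r}$, and therefore
\[
|G_t|\le2\sum_{r\in\mathcal R}\pi_r|U_r|\le C|E_t|.
\]
Integrating over $t\in(1,2^\al)$ gives $\kappa|B_{1/4}|\le C|\{u\le M\}\cap P_1|$.
\end{proof}

\section{Decay of the level sets}\label{s:decay}

Lemma \ref{l:growth} bounds $u$ on a small fraction of a cylinder. We now bound it on a fraction as close to one as we like. Let
\[
Q^-=B_1\times(-2^\al-2\kappa,\,-2^\al-\kappa),\qquad Q^+=B_1\times(-\kappa,0].
\]
Since $4^\al-2^\al\ge2\kappa$, we have $Q^+\subset P_2(z)$ for every $z\in Q^-$. Also, $P_r(z)\subset B_2\times(-6,0)$ for $z\in Q^-$ and $r\le1$.

\begin{prop}\label{p:decay}
Let $u\ge0$ on $\R^d\times(-6,0]$ be a supersolution in $B_{R+1}\times(-6,0]$, with $u\le1$ at some point of $Q^+$. Then for every integer $k\ge1$,
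\[
|\{u>M^k\}\cap Q^-|\le\frac Ck\,|Q^-|.
\]
\end{prop}

\begin{proof}
Fix $N\ge1$. For $z\in Q^-$ and dyadic $r\le1$, Lemma \ref{l:growth} applied to a rescaling of $u/N$ says that
\begin{equation}\label{e:scaled}
P_{2r}(z)\cap\{u\le N\}\ne\emptyset\quad\Longrightarrow\quad|\{u\le MN\}\cap P_r(z)|\ge\delta r^{d+\al}.
\end{equation}

Let $z\in Z=\{u>N\}\cap Q^-$. The cylinder $P_2(z)$ meets $\{u\le N\}$, while by continuity $P_r(z)$ does not when $r$ is small. Let $r(z)\le1$ be the smallest dyadic $r$ such that $P_{2r}(z)$ meets $\{u\le N\}$, and write $P(z)=P_{r(z)}(z)$. Then $u>N$ throughout $P(z)$, so \eqref{e:scaled} gives
\[
|\{N<u\le MN\}\cap P(z)|\ge\delta\,r(z)^{d+\al}.
\]

Select a maximal disjoint family among the cylinders $P(z)$ of radius $1$. Enlarge it to a maximal disjoint family using those of radius $1/2$, and so on. Call the selected cylinders $P(z_i)$, with $z_i=(x_i,t_i)$ and $r_i=r(z_i)$. For each $z=(x,t)\in Z$, the cylinder $P(z)$ meets some $P(z_i)$ with $r_i\ge r(z)$. This forces $|x-x_i|<2r_i$ and $|t-t_i|<4r_i^\al$. Hence
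\[
|\{u>N\}\cap Q^-|\le C\sum_ir_i^{d+\al}\le C\,\big|\{N<u\le MN\}\cap\big(B_2\times(-6,0)\big)\big|.
\]

Add these inequalities for $N=1,M,\dots,M^{k-1}$. The sets on the right are disjoint, and each set on the left contains $\{u>M^k\}\cap Q^-$. So $k\,|\{u>M^k\}\cap Q^-|\le C$. Since $|Q^-|=\kappa|B_1|$ is universal, the proposition follows.
\end{proof}

\begin{remark}
The rate $1/k$ is all we need, but the same proof also gives an interior $L^\eps$ estimate. By \eqref{e:scaled} and induction, $P_{2^{1-k}}(z)$ meets $\{u\le M^k\}$ for all $z\in Q^-$. So at the level $N=M^k$ we have $r(z)\le2^{-k}$, and $P(z)$ lies within Euclidean distance $d_k=5\cdot2^{-k\al_0/2}$ of $z$. Given a compact set $Q'\subset Q^-$, let $\Omega_k$ be its neighborhood of radius $\sum_{j\ge k}d_j$, and let $m_k=|\{u>M^k\}\cap\Omega_k|$. Once $k$ is so large that $\Omega_k\subset Q^-$, the selection above, applied to $\{u>M^k\}\cap\Omega_{k+1}$, yields
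\[
m_{k+1}\le C\,|\{M^k<u\le M^{k+1}\}\cap\Omega_k|\le C(m_k-m_{k+1}).
\]
Thus $m_k$ decays geometrically. For a universal $\eps>0$, it follows that $\int_{Q'}u^\eps$ is bounded in terms of universal constants and the distance from $Q'$ to $\partial Q^-$.
\end{remark}

\section{H\"older continuity}\label{s:holder}

By the comment after Definition \ref{d:visc}, the following result contains Theorem \ref{t:intro}.

\begin{thm}\label{t:holder}
Let $\al\in[\al_0,2)$, with $C_0=0$ if $\al<1$. Let $u$ be a bounded function on $\R^d\times[-1,0]$ which satisfies \eqref{e:super} and \eqref{e:sub} in $Q_1$. There are universal constants $\gamma>0$ and $C$ such that for all $(x,t),(y,s)\in Q_{1/2}$,
\[
|u(x,t)-u(y,s)|\le C\Big(\sup_{\R^d\times[-1,0]}|u|+F\Big)\big(|x-y|+|t-s|^{1/\al}\big)^\gamma.
\]
\end{thm}

\begin{proof}
Fix $k_0$ so that the constant $C/k_0$ in Proposition \ref{p:decay} is less than $1/2$, and put $\theta=M^{-k_0}/4$. Applying the proposition to $v/\theta$, we see that every supersolution $v$ in $B_{R+1}\times(-6,0]$ which is nonnegative on $\R^d\times(-6,0]$ satisfies
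\begin{equation}\label{e:half}
|\{v\ge\tfrac12\}\cap Q^-|\ge\tfrac12|Q^-|\quad\Longrightarrow\quad v>\theta\ \text{ in }Q^+.
\end{equation}
Fix a dyadic number $S\ge2(R+1)$ with $S^{\al_0}\ge6/\kappa$. Then
\[
B_{R+1}\times(-6,0]\subset Q_S,\qquad Q_{1/S}\subset Q^+.
\]

Extend $u$ by zero for $t<-1$. There is a universal dyadic $\rho$ such that $Q_{S\rho}(z)\subset Q_1$ for every $z\in Q_{1/2}$. Translate such a point $z$ to the origin, rescale by $\rho$, and divide by $2\sup|u|+24F/\theta$. We may then assume that $|u|\le1/2$ on $\R^d\times(-\infty,0]$, and that \eqref{e:super} and \eqref{e:sub} hold in $Q_S$ with $F=\theta/24$. It suffices to find a universal $\gamma\in(0,\al_0/2]$ such that
\begin{equation}\label{e:osc}
\osc_{Q_{S^{1-2k}}}u\le S^{-2k\gamma}\qquad\text{for all }k\in\mathbb Z.
\end{equation}
The theorem follows from this by taking $z$ to be the later of the two given points.

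For $k\le0$, \eqref{e:osc} is clear. Suppose that it holds for all integers up to some $k\ge0$. The function $\tilde u(x,t)=S^{2k\gamma}u(S^{-2k}x,S^{-2k\al}t)$ satisfies the same two inequalities in $Q_S$, and
\[
\osc_{Q_{S^{1+2j}}}\tilde u\le S^{2j\gamma}\qquad\text{for all }j\ge0.
\]
Replacing $\tilde u$ by $-\tilde u$ if necessary, we may assume that $\tilde u\ge\frac12(\sup_{Q_S}\tilde u+\inf_{Q_S}\tilde u)$ on at least half of $Q^-$. Let $m=\sup_{Q_S}\tilde u-1$. Then $0\le\tilde u-m\le1$ in $Q_S$, and $\tilde u-m\ge1/2$ on at least half of $Q^-$.

The function $(m-\tilde u)_+$ vanishes in $Q_S$ and is at most $S^{2j\gamma}-1$ in $Q_{S^{1+2j}}$. Let $(x,t)\in B_{R+1}\times(-6,0]$ and $j\ge1$. If $|x+h|\ge S^{2j-1}$, then $|h|\ge S^{2j-1}/2$. So \eqref{e:upper} gives
\[
\sup_{K\in\mathcal K}\int_{\R^d}(m-\tilde u)_+(x+h,t)\,K(\dd h)\le C\sum_{j\ge1}(S^{2j\gamma}-1)\,S^{-(2j-1)\al_0}.
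\]
The right side tends to zero with $\gamma$, by dominated convergence. We fix $\gamma$ so small that it is at most $\theta/24$, and so that $S^{-2\gamma}\ge1-\theta/2$.

Since $(\tilde u-m)_+=(\tilde u-m)+(m-\tilde u)_+$, Definition \ref{d:visc} shows that $(\tilde u-m)_+$ satisfies \eqref{e:super} in $B_{R+1}\times(-6,0]$ with $F=\theta/12$. Hence
\[
v=(\tilde u-m)_++\frac\theta{12}(t+6)
\]
is a nonnegative supersolution there, and \eqref{e:half} gives $v>\theta$ in $Q^+$. Therefore $\theta/2\le\tilde u-m\le1$ in $Q_{1/S}$, and
\[
\osc_{Q_{1/S}}\tilde u\le1-\theta/2\le S^{-2\gamma}.
\]
This is \eqref{e:osc} for $k+1$.
\end{proof}

\end{document}
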